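\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Axisymmetric Euler-Boussinesq system with critical diffusion]
{Global well-posedness for the axisymmetric Euler-Boussinesq system down to critical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Euler equation coupled with a temperature diffused by $(-\Delta)^{\alpha/2}$. We prove global well-posedness for axisymmetric data without swirl for every $\alpha\in[1,2]$. The data are arbitrary in $H^s\times H^{s-\alpha}$, $s>\frac52$, or in the critical space $B^{5/2}_{2,1}\times B^{5/2-\alpha}_{2,1}$. The earlier results required $\alpha=2$, together with a moment condition and extra integrability of the temperature.
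\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The motion of an inviscid fluid driven by buoyancy is described, in the Boussinesq approximation, by the system
\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_t v+v\cdot\nabla v+\nabla \Pi=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+v\cdot\nabla\rho+\Lambda^\alpha\rho=0,\\
\dv v=0,\\
v_{|t=0}=v_0,\quad \rho_{|t=0}=\rho_0 .
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the pressure $\Pi$ and the temperature $\rho$. We have set $\Lambda=(-\Delta)^{1/2}$, so that $\alpha=2$ is the usual heat conduction.

In the plane, smooth solutions are global for $\alpha=2$ \cite{Chae}, even for data with merely bounded vorticity \cite{DP}. The range $1<\alpha\le 2$ was treated in \cite{HZ} and the critical value $\alpha=1$ by Hmidi, Keraani and Rousset \cite{HKR}. Apart from a logarithmic weakening of the diffusion \cite{Hm}, this is still the limit of the planar theory without viscosity. We refer to \cite{LWXY} for a recent account.

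In three dimensions we restrict ourselves to axisymmetric flows without swirl. With $x=(x_h,z)$, $r=|x_h|$ and the cylindrical frame $(e_r,e_\theta,e_z)$, this means
$$
v=v^r(t,r,z)e_r+v^z(t,r,z)e_z,\qquad \rho=\rho(t,r,z).
$$
The vorticity is then $\omega=\omega_\theta e_\theta$, with $\omega_\theta=\partial_zv^r-\partial_rv^z$. Throughout the paper we write
$$
\zeta=\frac{\omega_\theta}{r},\qquad \sigma=\frac{v^r}{r},\qquad \DD=\frac1r\,\partial_r .
$$
The vorticity equation takes the two equivalent forms
\begin{equation}\label{vort}
(\partial_t+v\cdot\nabla)\omega=\sigma\omega+\curl(\rho e_z),\qquad
(\partial_t+v\cdot\nabla)\zeta=-\DD\rho .
\end{equation}
When $\rho=0$ the function $\zeta$ is transported. This gives global existence for the Euler equation \cite{UY,La}, in $H^s$ for $s>\frac52$ \cite{SY}, for bounded vorticity \cite{Dan} and in critical Besov spaces \cite{AHK}. In the last two works the key inequality is $\|\sigma\|_{L^\infty}\lesssim\|\zeta\|_{L^{3,1}}$.

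For \eqref{B} with $\alpha=2$, Hmidi and Rousset \cite{HR} obtained a unique global solution when
\begin{equation}\label{old}
v_0\in H^s,\quad \rho_0\in H^{s-2},\quad s>\tfrac52,\qquad \rho_0\in L^m\ \hbox{ for some } m>6,\qquad r^2\rho_0\in L^2 .
\end{equation}
Sulaiman \cite{Su} replaced $H^s\times H^{s-2}$ by $B^{5/2}_{2,1}\times B^{1/2}_{2,1}$ and kept the last two conditions. On the axis the forcing $\DD\rho$ costs two derivatives, which is exactly what the heat equation gives back, and for this reason the case $\alpha=2$ is described in \cite{HR} as critical in some sense. We know of no large-data result for $\alpha<2$ in the absence of viscosity. For viscous axisymmetric models, see \cite{HR2,MZ}.

We show that the axis is not an obstruction: the whole planar range $1\le\alpha\le2$ is reached, and the last two conditions in \eqref{old} are not needed.

\begin{Theo}\label{thm1}
Let $1\le\alpha\le2$. Assume either $s>\frac52$ and $1\le\nu<\infty$, or $(s,\nu)=(\frac52,1)$. Let $v_0\in B^s_{2,\nu}$ be divergence free and axisymmetric without swirl, and let $\rho_0\in B^{s-\alpha}_{2,\nu}$ be axisymmetric. Then \eqref{B} has a unique global solution such that
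$$
v\in C(\RR_+;B^s_{2,\nu}),\qquad
\rho\in C(\RR_+;B^{s-\alpha}_{2,\nu})\cap L^1_{\rm loc}(\RR_+;W^{1,\infty}).
$$
In particular, the axisymmetric problem without swirl is globally well-posed in $H^s\times H^{s-\alpha}$ for every $s>\frac52$.
\end{Theo}

The same estimates apply to velocities which are not Lipschitz.

\begin{Theo}\label{thm2}
Let $1\le\alpha\le2$. Let $v_0\in H^1$ be divergence free and axisymmetric without swirl, with $\omega_0\in L^\infty$ and $\zeta_0\in L^2\cap L^{3,1}$. Let $\rho_0\in H^2$ be axisymmetric. Then \eqref{B} has a unique global solution such that
$$
(v,\rho)\in C(\RR_+;L^2),\qquad \omega\in L^\infty_{\rm loc}(\RR_+;L^2\cap L^\infty),\qquad \nabla\rho\in L^1_{\rm loc}(\RR_+;L^\infty).
$$
Moreover $\zeta\in L^\infty_{\rm loc}(\RR_+;L^2\cap L^{3,1})$.
\end{Theo}

\begin{Rema}
For $\alpha=2$, Theorem \ref{thm1} gives the results of \cite{HR} and \cite{Su} without the $L^m$ assumption and without the moment assumption. It confirms the expectation, expressed in \cite{HR}, that the latter is technical.
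\end{Rema}

\begin{Rema}
We do not treat $\alpha<1$, and we do not claim that singularities form in that range. Far from the axis the flow is locally almost planar, and to our knowledge the planar problem is open for $0<\alpha<1$.
\end{Rema}

Let us describe the proof. We start from the change of unknown of \cite{HKR,HR}. Let $P$ be a version of $\Lambda^{-\alpha}$ with compactly supported kernel, and set
$$
\Theta=\DD P\rho,\qquad \Gamma=\zeta-\Theta,\qquad \CC=[\DD P,v\cdot\nabla]\rho .
$$
Up to a smooth source, $\Gamma$ is transported with the forcing $\CC$. For $\alpha=2$ the operator $\DD P$ is bounded on $L^{3,1}$. For $\alpha<2$ it has positive order, so that $\Theta$ is no longer controlled by the Lebesgue norms of $\rho$. We deal with this in three steps.

The first step is an analysis of $\CC$ in physical space. At each point we subtract from $v$ the axisymmetric affine field which has the same velocity and the same value of $\sigma$ there. This gives (Theorem \ref{thmcom})
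\begin{equation}\label{introcom}
\CC=\sigma\,\DD Q\rho+\EE,\qquad \|\EE\|_{L^{q}}\lesssim\|\rho\|_{L^\infty}\|\zeta\|_{L^{q}},\qquad 1<q<\infty,
\end{equation}
where $\DD Q\rho$ is controlled by $\Theta$. No moment of $\rho$ appears. For $\alpha=1$ the bound on $\EE$ relies on Calder\'on's commutator theorem.

The second step is to regard $\Theta$ as an independent unknown. It solves
$$
(\partial_t+v\cdot\nabla)\Theta+\Lambda_5^\alpha\Theta=-\CC ,
$$
where $\Lambda_5^\alpha$ is the fractional Laplacian of $\RR^5$. The transport preserves the measure of $\RR^3$, for which $\Lambda_5^\alpha$ is not symmetric. We prove that it is nevertheless coercive for this measure (Proposition \ref{coer}). A forcing in $L^2$ then yields a bound for $\Theta$ in $L^4$.

The third step is to work first in $L^2$ instead of $L^{3,1}$. When $\alpha=1$ and $\rho$ is bounded, $\DD Q\rho$ may be as large as $1/r$, and Hardy's inequality for $\sigma/r$ fails in $L^2$ only by a logarithm. We obtain
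$$
\|\CC\|_{L^2}\lesssim(1+\|\zeta\|_{L^2})\log\big(e+\|\Theta\|_{L^4}\big),
$$
which closes a Gronwall argument for $\|\zeta\|_{L^2}$ and $\|\Theta\|_{L^2\cap L^4}$. Once these are known, \eqref{introcom} becomes a linear estimate for $\|\zeta\|_{L^{3,1}}$. The remaining bounds follow the scheme of \cite{HR}, and the critical Besov case uses the method of \cite{Vi,HK,AHK}.

Section \ref{s2} contains the tools, including the coercivity of $\Lambda_5^\alpha$. The commutator is studied in Section \ref{s3}, and the a priori estimates are derived in Section \ref{s4}. Both theorems are proved in Section \ref{s5}. The appendix gives the proof of the version of Calder\'on's estimate that we use.

\section{Preliminaries}\label{s2}

\subsection{Dyadic decomposition and functional spaces}
From now on $\alpha\in[1,2]$ is fixed. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $\alpha$ and on the exponents involved. Unless stated otherwise, norms and scalar products are those of $\RR^3$. We set $H^\infty=\bigcap_mH^m$ and $L^q_TB=L^q(0,T;B)$.

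We use the nonhomogeneous Littlewood--Paley operators $\Delta_j$, $j\ge-1$, and $S_n=\chi(2^{-n}D)$, built from radial functions. The Besov norms are
$$
\|g\|_{B^s_{q,\nu}}=\big\|(2^{js}\|\Delta_jg\|_{L^q})_j\big\|_{\ell^\nu},\qquad
\|g\|_{\widetilde L^m_TB^s_{q,\nu}}=\big\|(2^{js}\|\Delta_jg\|_{L^m_TL^q})_j\big\|_{\ell^\nu}.
$$
For Bernstein's inequalities and the usual embeddings we refer to \cite{BCD}.

The Lorentz spaces $L^{q,\mu}$ are equipped with rearrangement invariant norms. By real interpolation, a linear operator which is bounded on $L^q$ for all $1<q<\infty$ is bounded on $L^{q,\mu}$ for $1<q<\infty$ and $1\le\mu\le\infty$. We also recall that
\begin{equation}\label{lor}
L^2\cap L^4\hookrightarrow L^{3,1},\qquad B^{1/2}_{2,1}\hookrightarrow L^{3,1},\qquad
\|g\|_{L^\infty}\lesssim\|\nabla g\|_{L^{3,1}}\quad (g\in H^\infty).
\end{equation}

\subsection{Some algebraic identities}
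We call \emph{azimuthal} a vector field of the form $w=w_\theta(r,z)e_\theta$. Convolution with a radial kernel preserves axisymmetric functions, axisymmetric fields without swirl and azimuthal fields. For $g$ axisymmetric and $w$ azimuthal we have $\DD g=\nabla^2g(e_\theta,e_\theta)$ and $e_\theta\cdot\nabla w=-(w_\theta/r)e_r$. Hence
\begin{equation}\label{pw}
|\DD g|\le|\nabla^2g|,\qquad |w|/r\le|\nabla w| .
\end{equation}

Let $v$ be divergence free and axisymmetric without swirl, let $Dv$ be its Jacobian matrix, and let $A=\mathrm{diag}(1,1,-2)$. In the frame $(e_r,e_\theta,e_z)$,
\begin{equation}\label{E}
E:=Dv-\sigma A=r\begin{pmatrix}\partial_r\sigma&0&\partial_z\sigma\\0&0&0\\ \partial_z\sigma-\zeta&0&-\partial_r\sigma\end{pmatrix}.
\end{equation}
In particular
\begin{equation}\label{Eb}
|E|\lesssim r\big(|\nabla\sigma|+|\zeta|\big),\qquad |\sigma|+r|\nabla\sigma|\lesssim|\nabla v| .
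\end{equation}

\subsection{Lifting to five dimensions}
A function $g(r,z)$ can also be viewed as the function $g(|X'|,z)$ of $X=(X',z)\in\RR^4\times\RR$. The Laplacian of $\RR^5$ then acts as $\Delta_5=\Delta+2\DD$. Let $\mathcal A$ be the set of real functions $g(r,z)$ which belong to $H^\infty(\RR^5)$. It is an algebra, and $\mathcal A\subset H^\infty(\RR^3)$ by the trace theorem.

Bochner's relation \cite[Ch.~IV, Theorem 3.10]{SW} states that
$$
\mathcal F_{\RR^3}(x_1g)(\xi)=c\,\xi_1\,(\mathcal F_{\RR^5}g)(|\xi_h|,\xi_3)
$$
whenever $g$ is axisymmetric and $x_1g\in L^2(\RR^3)$. It follows that $g\in\mathcal A$ if $x_1g\in H^\infty(\RR^3)$. It also follows that, for a multiplier $m=m(|\xi_h|,\xi_3)$,
\begin{equation}\label{boch}
m(D)(x_1g)=x_1\,m(D_5)g,
\end{equation}
where $m(D_5)$ is the multiplier of $\RR^5$ with the same profile. Since $x_1\DD g=\partial_1g$, every axisymmetric $g\in H^\infty$ satisfies
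\begin{equation}\label{inter}
\DD g\in\mathcal A,\qquad \DD\Lambda^\alpha g=\Lambda_5^\alpha\DD g,\qquad
\DD\partial_z^2\Delta^{-1}g=\partial_z^2\Delta_5^{-1}\DD g,
\end{equation}
with $\Lambda_5=(-\Delta_5)^{1/2}$.

On functions of $(r,z)$, the measure $|X'|^{-2}dX$ is a constant multiple of the Lebesgue measure of $\RR^3$. Moreover $|X'|^{-2}$ is an $A_1$ weight on $\RR^5$. The Riesz transforms and the maximal function of $\RR^5$ are therefore bounded on $L^q(|X'|^{-2}dX)$ for $1<q<\infty$ \cite[Ch.~V]{St}, and on the corresponding Lorentz spaces. This device appears in \cite{HLL}. The first estimate of the next lemma is known, see \cite{HLL,MZ}.

\begin{lem}\label{lemsig}
Let $v\in H^\infty$ be divergence free and axisymmetric without swirl. Then $\sigma,\zeta\in\mathcal A$ and, for $1<q<\infty$ and $1\le\mu\le\infty$,
$$
\|\nabla\sigma\|_{L^{q,\mu}}\lesssim\|\zeta\|_{L^{q,\mu}},\qquad
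\|\sigma\|_{L^\infty}\lesssim\|\zeta\|_{L^{3,1}},\qquad
\|\sigma\|_{H^1}\lesssim\|v\|_{L^2}+\|\zeta\|_{L^2}.
$$
\end{lem}

\begin{proof}
We have $x_1\sigma=v^1$, $x_1\zeta=\omega^2$ and $\Delta v^1=\partial_z\omega^2$. Thus $\sigma,\zeta\in\mathcal A$, and \eqref{boch} gives $\nabla\sigma=\nabla\partial_z\Delta_5^{-1}\zeta$ in $\RR^5$. The weighted bound for the Riesz transforms yields the first estimate, and \eqref{lor} then yields the second. For the third, we use $\dv(x_h,0)=2$ and integrate by parts:
$$
\int\sigma^2dx=-\int r\sigma\,\partial_r\sigma\,dx\le\|v\|_{L^2}\|\nabla\sigma\|_{L^2}.\qedhere
$$
\end{proof}

\begin{prop}\label{coer}
For every $g\in\mathcal A$,
$$
\int_{\RR^3}g\,\Lambda_5^\alpha g\,dx\ge\|\Lambda^{\alpha/2}g\|_{L^2}^2,\qquad
\int_{\RR^3}g^3\Lambda_5^\alpha g\,dx\ge\frac12\|\Lambda^{\alpha/2}(g^2)\|_{L^2}^2 .
$$
\end{prop}

\begin{proof}
Set $L=-\Delta_5$. For $u\in\mathcal A$, since $dx=2\pi r\,dr\,dz$,
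\begin{equation}\label{acc}
\langle Lu,u\rangle=\|\nabla u\|_{L^2}^2+2\pi\int_\RR u(0,z)^2dz\ge\|\nabla u\|_{L^2}^2 .
\end{equation}
This is the first inequality for $\alpha=2$. For $\alpha<2$ we write
\begin{equation}\label{bala}
\Lambda_5^\alpha g=c\int_0^\infty L(\lambda+L)^{-1}g\;\lambda^{\frac\alpha2-1}d\lambda .
\end{equation}
The integral converges in every $H^m(\RR^5)$, hence in $L^2(\RR^3)$. Let $u=(\lambda+L)^{-1}g\in\mathcal A$. By \eqref{acc},
$$
\langle L(\lambda+L)^{-1}g,g\rangle=\langle Lu,\lambda u+Lu\rangle\ge\lambda\|\nabla u\|_{L^2}^2+\|Lu\|_{L^2}^2 .
$$
Now take the Fourier transform of $g=\lambda u+Lu$ in $\RR^3$. The Cauchy--Schwarz inequality gives
$$
|\widehat g|^2\le\Big(\frac{\lambda}{|\xi|^2}+1\Big)\Big(\lambda|\xi|^2|\widehat u|^2+|\widehat{Lu}|^2\Big).
$$
Consequently
$$
\langle L(\lambda+L)^{-1}g,g\rangle\ge\langle-\Delta(\lambda-\Delta)^{-1}g,g\rangle .
$$
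Formula \eqref{bala} holds with the same constant for $-\Delta$ in place of $L$, so the first inequality follows by integration in $\lambda$.

For the second one we use the pointwise inequality $g\Lambda_5^\alpha g\ge\frac12\Lambda_5^\alpha(g^2)$ of C\'ordoba and C\'ordoba \cite{CC} in $\RR^5$. We multiply it by $g^2$ and apply the first inequality to $g^2\in\mathcal A$.
\end{proof}

\subsection{A localized inverse of $\Lambda^\alpha$}
Let $c_\alpha|x|^{\alpha-3}$ be the kernel of $\Lambda^{-\alpha}$. Fix an even function $\eta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For integers $n,j\ge0$, set
$$
k^n(x)=c_\alpha|x|^{\alpha-3}\eta(2^n|x|),\qquad k_j=k^j-k^{j+1},\qquad k=k^0 .
$$
If $\kappa$ is one of these kernels, we put $\widetilde\kappa=2\kappa-(Ax)\cdot\nabla\kappa$. We define
$$
Pg=k*g,\qquad Qg=\widetilde k*g .
$$
The series $k=\sum k_j$ and $\widetilde k=\sum\widetilde k_j$ converge in $L^1$. The functions $k_j$ and $\widetilde k_j$ are smooth, axisymmetric and supported in $\{2^{-j-2}\le|x|\le2^{-j}\}$, and
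\begin{equation}\label{kj}
|\nabla^mk_j|+|\nabla^m\widetilde k_j|\le C_m2^{j(3-\alpha+m)}\le C_m2^{j(2+m)} .
\end{equation}

The symbol $\widehat k$ is smooth, and $\widehat k-|\xi|^{-\alpha}$ decays rapidly at infinity together with all its derivatives. Thus $\nabla P$ is bounded on $L^q$ for $1<q<\infty$, by Mikhlin's theorem. Since $A$ is trace free, the symbol of $Q$ is $2\widehat k+A\xi\cdot\nabla\widehat k$. Using $A\xi\cdot\xi=|\xi|^2-3\xi_3^2$, we get
\begin{equation}\label{PQ}
\Lambda^\alpha P=I-R,\qquad Q=\big(2-\alpha+3\alpha\,\partial_z^2\Delta^{-1}\big)P+\widetilde R .
\end{equation}
Here $R$ and $\widetilde R$ have bounded, rapidly decaying, axisymmetric symbols, so they map $L^2$ into $H^\infty$. From \eqref{pw}, \eqref{inter} and the weighted bound for the Riesz transforms, we deduce that for $\rho\in H^\infty$ axisymmetric and $2\le q<\infty$,
\begin{equation}\label{QP}
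\|\DD R\rho\|_{L^q}\lesssim\|\rho\|_{L^2},\qquad
\|\DD Q\rho\|_{L^q}\lesssim\|\DD P\rho\|_{L^q}+\|\rho\|_{L^2}.
\end{equation}
Finally $\widetilde k^n=2^{n(3-\alpha)}\widetilde k(2^n\cdot)$, and the symbol of $\nabla Q$ is bounded. Since $\alpha\ge1$, this gives
\begin{equation}\label{L2n}
\|\nabla\widetilde k^n*g\|_{L^2}\lesssim\|g\|_{L^2}\qquad\hbox{uniformly in } n\ge0 .
\end{equation}

\subsection{Some useful commutator estimates}
For $0\le n\le N$ and $i,l,p\in\{1,2,3\}$, let
$$
\TT^{ilp}_{n,N}(a,g)(x)=\sum_{j=n}^N\int_{\RR^3}y_p\,\partial_i\partial_lk_j(y)\Big(\int_0^1a(x-ty)\,dt\Big)g(x-y)\,dy .
$$
The following form of Calder\'on's commutator estimate \cite{Cal,CM} is proved in Appendix \ref{app}.

\begin{lem}\label{cald}
For $1<q<\infty$ we have $\|\TT^{ilp}_{n,N}(a,g)\|_{L^q}\lesssim\|a\|_{L^q}\|g\|_{L^\infty}$, uniformly in $n$ and $N$.
\end{lem}

If $\dv v=0$, then for any smooth and rapidly decaying kernel $\kappa$,
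\begin{equation}\label{comform}
[\kappa*,v\cdot\nabla]\rho(x)=\int\nabla\kappa(y)\cdot\big(v(x-y)-v(x)\big)\rho(x-y)\,dy .
\end{equation}
Taking $\kappa=\partial_ik_j$ and summing in $j$, we deduce from Lemma \ref{cald} that for $v,\rho\in H^\infty$,
\begin{equation}\label{cald2}
\big\|[\nabla P,v\cdot\nabla]\rho\big\|_{L^q}\lesssim\|\nabla v\|_{L^q}\|\rho\|_{L^\infty},\qquad1<q<\infty .
\end{equation}
The right-hand side of \eqref{comform} vanishes when $\rho$ is constant, so $\rho(x-y)$ may be replaced there by $\rho(x-y)-\rho(x)$. Taking for $\kappa$ the kernel of $\Delta_j$, we get
\begin{equation}\label{comj}
\big\|[\Delta_j,v\cdot\nabla]\rho\big\|_{L^q}\lesssim\|\nabla v\|_{L^q}\min\big(\|\rho\|_{L^\infty},\,2^{-j/2}\|\rho\|_{C^{1/2}}\big).
\end{equation}
We shall also use two cases of \cite[Lemma 2.100]{BCD}:
\begin{equation}\label{bcd}
\Big\|\big(2^{js'}\|[\Delta_j,v\cdot\nabla]g\|_{L^2}\big)_j\Big\|_{\ell^\nu}\lesssim
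\begin{cases}
\|\nabla v\|_{L^\infty}\|g\|_{B^{s'}_{2,\nu}}+\|\nabla g\|_{L^\infty}\|v\|_{B^{s'}_{2,\nu}},& s'>0,\\[2pt]
\|v\|_{B^{5/2}_{2,1}}\|g\|_{B^{s'}_{2,\nu}},&0<s'<\frac52 .
\end{cases}
\end{equation}

\section{Commutator estimates}\label{s3}

In this section $v\in H^\infty$ is divergence free and axisymmetric without swirl, and $\rho\in H^\infty$ is axisymmetric. For $m\in\ZZ$ we set $m_+=\max(m,0)$ and
$$
\UU_m=\{2^{1-m}\le r<2^{2-m}\},\qquad \UU_m^*=\{2^{-m}\le r<2^{3-m}\}.
$$
The sets $\UU_m$ form a partition of $\{r>0\}$, and the sets $\UU_m^*$ have bounded overlap. If $x\in\UU_m$, then $B(x,2^{-m})\subset\UU_m^*$.

\subsection{The commutator between the advection operator and $\DD P$}

\begin{Theo}\label{thmcom}
For $1<q<\infty$ and $1\le\mu\le\infty$,
$$
\big\|[\DD P,v\cdot\nabla]\rho-\sigma\,\DD Q\rho\big\|_{L^{q,\mu}}\lesssim\|\rho\|_{L^\infty}\|\zeta\|_{L^{q,\mu}} .
$$
\end{Theo}

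\begin{proof}
We may assume $\|\rho\|_{L^\infty}=1$. Let $h=|\nabla\sigma|+|\zeta|$. By Lemma \ref{lemsig}, it suffices to bound the left-hand side by $\|h\|_{L^{q,\mu}}$. Away from the axis, the function to be estimated is the pointwise sum of the series
$$
\sum_{j\ge0}\EE_j,\qquad \EE_j=[\DD k_j*,v\cdot\nabla]\rho-\sigma\,\DD\widetilde k_j*\rho .
$$
By the Fatou property of $L^{q,\mu}$, it is enough to estimate $\sum_{j\le N}\EE_j$ uniformly in $N$.

\smallskip
$\bullet$ \emph{Removal of the affine part.}
Fix $x\in\UU_m$, and let $r$ stand for $|x_h|$. Set
$$
w(y)=v(y)-v(x)-\sigma(x)A(y-x).
$$
The horizontal part of $v(x)$ is $\sigma(x)x_h$. Hence $v(y)=w(y)+\sigma(x)Ay+ce_z$ for some constant $c$. The field $w$ is therefore divergence free and axisymmetric without swirl, and $w(x)=0$.

The operator $\DD k_j*$ commutes with $\partial_z$. On axisymmetric functions, $Ay\cdot\nabla=r\partial_r-2z\partial_z$ and $[\DD,Ay\cdot\nabla]=2\DD$. By \eqref{comform} we also have $[k_j*,Ay\cdot\nabla]\rho=-(Ay\cdot\nabla k_j)*\rho$. Therefore
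$$
[\DD k_j*,Ay\cdot\nabla]\rho=\DD\widetilde k_j*\rho .
$$
Since $w(x)=0$, we are left with
\begin{equation}\label{Ej}
\EE_j(x)=(\DD g_j)(x),\qquad g_j=k_j*\dv(w\rho),
\end{equation}
and $g_j$ is smooth and axisymmetric.

Put $x_t=x+t(y-x)$. By Taylor's formula and \eqref{E}, $w=w'+w''$ with
$$
w'(y)=\Big(\int_0^1E(x_t)\,dt\Big)(y-x),\qquad
w''(y)=\Big(\int_0^1\big(\sigma(x_t)-\sigma(x)\big)dt\Big)A(y-x).
$$
Let $\ell=2^{-j}$. For $y\in B(x,\ell)$, \eqref{Eb} gives
$$
|w'(y)|\lesssim\ell(\ell+r)\int_0^1h(x_t)\,dt,\qquad |w''(y)|\lesssim\ell^2\int_0^1h(x_t)\,dt .
$$
Moreover,
$$
\int_{B(x,\ell)}\int_0^1h(x_t)\,dt\,dy=\int_0^1t^{-3}\int_{B(x,t\ell)}h\,dy\,dt\le\ell^2I_j(x),
\qquad I_j(x):=\int_{B(x,\ell)}\frac{h(y)}{|x-y|^2}\,dy .
$$
Thus
\begin{equation}\label{wav}
\int_{B(x,\ell)}|w'|\,dy\lesssim\ell^3(\ell+r)I_j(x),\qquad \int_{B(x,\ell)}|w''|\,dy\lesssim\ell^4I_j(x).
\end{equation}

$\bullet$ \emph{Scales larger than the distance to the axis.}
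Let $0\le j<m$, so that $r<2\ell$. By \eqref{Ej}, \eqref{pw}, \eqref{kj} and \eqref{wav},
$$
|\EE_j(x)|\le|\nabla^2g_j(x)|\lesssim\ell^{-5}\int_{B(x,\ell)}|w|\,dy\lesssim\frac{I_j(x)}{\ell+r}.
$$

$\bullet$ \emph{Scales smaller than the distance to the axis.}
Let $j\ge m_+$, so that $\ell\le r/2$. We now write
$$
\EE_j(x)=\frac1r\,e_r\cdot\nabla g_j(x)=\frac1r\,e_r\cdot\int\nabla^2k_j(x-y)\,w(y)\rho(y)\,dy .
$$
By \eqref{kj} and \eqref{wav}, the contribution of $w''$ is $O(I_j(x)/r)$, hence again $O(I_j(x)/(\ell+r))$. The contribution of $w'$, summed over $m_+\le j\le N$, is exactly
$$
-\frac1r\sum_{i,l,p}e_r^i\;\TT^{ilp}_{m_+,N}\big(\mathbf 1_{\UU_m^*}E_{lp},\rho\big)(x),
$$
where $E_{lp}$ are the Cartesian entries of $E$. This leads us to the linear operators
$$
\mathcal S^{ilp}a=\sum_{m\le N}\frac{\mathbf 1_{\UU_m}}{r}\,\TT^{ilp}_{m_+,N}\big(\mathbf 1_{\UU_m^*}\,r\,a,\rho\big).
$$
Since $r$ is comparable to $2^{-m}$ on $\UU_m^*$, Lemma \ref{cald} gives
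$$
\|\mathcal S^{ilp}a\|_{L^q}^q\lesssim\sum_m\|a\|^q_{L^q(\UU_m^*)}\lesssim\|a\|_{L^q}^q .
$$
So these operators are bounded on $L^{q,\mu}$, uniformly in $N$.

\smallskip
$\bullet$ \emph{Summation.}
For $d>0$ we have
$$
\sum_{2^{-j}\ge d}\frac1{2^{-j}+r}\le\frac1{(d+r)^{1/2}}\sum_{2^{-j}\ge d}2^{j/2}\lesssim\frac1{d^{1/2}(d+r)^{1/2}}.
$$
The previous bounds therefore give
$$
\Big|\sum_{j\le N}\EE_j\Big|\lesssim\mathcal Hh+\sum_{i,l,p}\big|\mathcal S^{ilp}(E_{lp}/r)\big|,\qquad
\mathcal Hh(x)=\int_{\RR^3}\frac{h(y)\,dy}{|x-y|^{5/2}\big(|x-y|+|x_h|\big)^{1/2}} .
$$
As $|E|/r\lesssim h$, it only remains to show that $\mathcal H$ is bounded on $L^q$ for $1<q<\infty$. Young's inequality in the vertical variable gives
$$
\|\mathcal Hh(x_h,\cdot)\|_{L^q(\RR)}\lesssim\int_{\RR^2}J(x_h,y_h)\,\|h(y_h,\cdot)\|_{L^q(\RR)}\,dy_h,
$$
where
$$
J(x_h,y_h)=|x_h-y_h|^{-3/2}\big(|x_h|+|y_h|\big)^{-1/2}.
$$
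The kernel $J$ is symmetric, invariant under rotations and homogeneous of degree $-2$. For $0<\gamma<2$ it satisfies
$$
\int_{\RR^2}J(x_h,y_h)|y_h|^{-\gamma}dy_h=C_\gamma|x_h|^{-\gamma},\qquad C_\gamma<\infty .
$$
Schur's test with $\gamma=2/q$ and $\gamma=2-2/q$ concludes the proof.
\end{proof}

\subsection{A logarithmic estimate for the main term}
The next inequality is in the spirit of Brezis and Gallou\"et \cite{BG}. Here the splitting is made according to the distance to the axis.

\begin{prop}\label{proplog}
For every $\phi\in H^\infty$,
$$
\|\phi\,\DD Q\rho\|_{L^2}\lesssim\|\phi\|_{H^1}\big(1+\|\rho\|_{L^\infty}\big)\log\big(e+\|\DD Q\rho\|_{L^4}\big).
$$
\end{prop}

\begin{proof}
Let $m\in\ZZ$ and $n=m_+$. On $\UU_m$ we write
$$
\DD Q\rho=\sum_{0\le j<m}\DD\widetilde k_j*\rho+\frac1r\,e_r\cdot\nabla\widetilde k^n*\rho .
$$
By \eqref{pw} and \eqref{kj}, the sum is bounded by $C\sum_{0\le j<m}2^j\|\rho\|_{L^\infty}\lesssim\|\rho\|_{L^\infty}/r$. For the last term we use that, for $x\in\UU_m$,
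$$
\phi(x)\,\nabla\widetilde k^n*\rho(x)=\nabla\widetilde k^n*(\mathbf 1_{\UU_m^*}\phi\rho)(x)+\sum_{j\ge n}\int\nabla\widetilde k_j(y)\big(\phi(x)-\phi(x-y)\big)\rho(x-y)\,dy .
$$
We have $\sum_{j\ge n}\||y|\nabla\widetilde k_j\|_{L^1}\lesssim2^{-n}\le2^{-m}$. Together with \eqref{L2n}, this gives
$$
\|\phi\,\nabla\widetilde k^n*\rho\|_{L^2(\UU_m)}\lesssim\|\rho\|_{L^\infty}\big(\|\phi\|_{L^2(\UU_m^*)}+2^{-m}\|\nabla\phi\|_{L^2(\UU_m^*)}\big).
$$
Consequently
$$
\|\phi\,\DD Q\rho\|_{L^2(\UU_m)}\lesssim\|\rho\|_{L^\infty}\big(\|\phi/r\|_{L^2(\UU_m^*)}+\|\nabla\phi\|_{L^2(\UU_m^*)}\big).
$$
The two-dimensional Hardy inequality with logarithmic weight, integrated in $z$, reads
\begin{equation}\label{hardy}
\Big\|\frac{\phi}{r(1+|\log r|)}\Big\|_{L^2}\lesssim\|\phi\|_{H^1}.
\end{equation}
Let $M\ge2$ be an integer. Summing the squares of the previous estimates over $m\le M$ and using \eqref{hardy}, we get
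$$
\|\phi\,\DD Q\rho\|_{L^2(r\ge2^{1-M})}\lesssim M\|\rho\|_{L^\infty}\|\phi\|_{H^1}.
$$
On the tube $\{r\le2^{1-M}\}$, \eqref{hardy} bounds the $L^2$ norm of $\phi$ by $CM2^{-M}\|\phi\|_{H^1}$. Interpolating with $H^1\hookrightarrow L^6$, we find
$$
\|\phi\|_{L^4(r\le2^{1-M})}\lesssim(M2^{-M})^{1/4}\|\phi\|_{H^1}\lesssim2^{-M/8}\|\phi\|_{H^1}.
$$
By H\"older's inequality,
$$
\|\phi\,\DD Q\rho\|_{L^2}\lesssim\|\phi\|_{H^1}\big(M\|\rho\|_{L^\infty}+2^{-M/8}\|\DD Q\rho\|_{L^4}\big).
$$
We conclude by taking for $M$ the integer part of $8\log_2(2+\|\DD Q\rho\|_{L^4})$.
\end{proof}

\section{A priori estimates}\label{s4}

In this section $(v,\rho)\in C([0,T];H^\infty)$ is an axisymmetric solution of \eqref{B} without swirl. We denote by $C_T$ any constant which depends only on $\alpha$ and on upper bounds for $T$ and for
$$
M_0=\|v_0\|_{H^1}+\|\omega_0\|_{L^\infty}+\|\zeta_0\|_{L^2\cap L^{3,1}}+\|\rho_0\|_{H^2}.
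$$
Since $|\zeta_0|\le|\nabla\omega_0|$ by \eqref{pw}, the embeddings \eqref{lor} give
\begin{equation}\label{M0}
M_0\lesssim\|v_0\|_{B^{5/2}_{2,1}}+\|\rho_0\|_{H^2}.
\end{equation}

\subsection{Energy estimates}
The maximum principle \cite{CC} and the energy estimate for the velocity give, for $2\le q\le\infty$,
\begin{equation}\label{energy}
\|\rho(t)\|_{L^q}\le\|\rho_0\|_{L^q}\lesssim M_0,\qquad
\|v(t)\|_{L^2}\le\|v_0\|_{L^2}+t\|\rho_0\|_{L^2}.
\end{equation}
Recall the notation $\Theta=\DD P\rho$, $\Gamma=\zeta-\Theta$ and $\CC=[\DD P,v\cdot\nabla]\rho$. By \eqref{inter} and \eqref{PQ}, $\Theta\in\mathcal A$ and
$$
\DD P\Lambda^\alpha\rho=\Lambda_5^\alpha\Theta=\DD\rho-\DD R\rho .
$$
Applying $\DD P$ to the temperature equation and using \eqref{vort}, we obtain the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
(\partial_t+v\cdot\nabla)\Theta+\Lambda_5^\alpha\Theta=-\CC,\\[2pt]
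(\partial_t+v\cdot\nabla)\Gamma=\CC-\DD R\rho .
\end{array}\right.
\end{equation}
Its initial data satisfy $\|\Theta_0\|_{L^2\cap L^4}\lesssim\|\nabla^2P\rho_0\|_{H^1}\lesssim\|\rho_0\|_{H^2}$.

\subsection{Estimate of $\|\zeta(t)\|_{L^2}$}

\begin{prop}\label{propL2}
We have $\|\zeta\|_{L^\infty_TL^2}+\|\Theta\|_{L^\infty_T(L^2\cap L^4)}\le C_T$.
\end{prop}

\begin{proof}
Set
$$
Y=\big(1+\|\Gamma\|_{L^2}^2+\|\Theta\|_{L^2}^2\big)^{1/2},\qquad Z=e+Y^8+\|\Theta\|_{L^4}^4 .
$$
By Lemma \ref{lemsig}, \eqref{QP} and \eqref{energy},
$$
\|\zeta\|_{L^2}+\|\sigma\|_{H^1}\le C_TY,\qquad \|\DD Q\rho\|_{L^4}\le C_TZ .
$$
Theorem \ref{thmcom} and Proposition \ref{proplog}, applied with $\phi=\sigma$, then give
\begin{equation}\label{CL2}
\|\CC\|_{L^2}\le C_TY\log Z .
\end{equation}

We take the scalar products of the two equations \eqref{sys} with $\Theta$ and $\Gamma$ respectively. The transport terms vanish, and the diffusion term is nonnegative by Proposition \ref{coer}. Hence $Y'\lesssim\|\CC\|_{L^2}+\|\rho\|_{L^2}$, and
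\begin{equation}\label{Y8}
(Y^8)'\le C_TY^8\log Z .
\end{equation}

Next we multiply the first equation by $\Theta^3$. Proposition \ref{coer} gives
$$
\frac14\frac{d}{dt}\|\Theta\|_{L^4}^4+\frac12\|\Lambda^{\alpha/2}(\Theta^2)\|_{L^2}^2\le\|\CC\|_{L^2}\|\Theta\|_{L^6}^3 .
$$
Since $\alpha\ge1$, we have $H^{\alpha/2}\hookrightarrow L^3$, so that
$$
\|\Theta\|_{L^6}^4=\|\Theta^2\|_{L^3}^2\lesssim\|\Lambda^{\alpha/2}(\Theta^2)\|_{L^2}^2+\|\Theta\|_{L^4}^4 .
$$
By Young's inequality and \eqref{CL2},
$$
\frac{d}{dt}\|\Theta\|_{L^4}^4\le C\big(\|\CC\|_{L^2}^4+\|\Theta\|_{L^4}^4\big)\le C_T\big(Z^{1/2}\log^4Z+Z\big)\le C_TZ .
$$
Adding \eqref{Y8}, we arrive at $Z'\le C_TZ\log Z$. Therefore $Z\le C_T$ on $[0,T]$.
\end{proof}

\subsection{Strong estimates}

\subsubsection{Estimate of $\|v^r/r\|_{L^\infty}$}

\begin{prop}\label{propL31}
We have $\|\zeta\|_{L^\infty_TL^{3,1}}+\|\sigma\|_{L^\infty_TL^\infty}\le C_T$.
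\end{prop}

\begin{proof}
By Proposition \ref{propL2}, \eqref{QP} and \eqref{lor}, the functions $\Theta$, $\DD Q\rho$ and $\DD R\rho$ are bounded in $L^{3,1}$ by $C_T$. Theorem \ref{thmcom} and Lemma \ref{lemsig} give
\begin{equation}\label{C31}
\|\CC\|_{L^{3,1}}\lesssim\|\zeta\|_{L^{3,1}}\big(\|\rho\|_{L^\infty}+\|\DD Q\rho\|_{L^{3,1}}\big).
\end{equation}
Thus $\|\CC\|_{L^{3,1}}\le C_T(1+\|\Gamma\|_{L^{3,1}})$. We integrate the equation of $\Gamma$ along the flow of $v$, which preserves the measure. This yields
$$
\|\Gamma(t)\|_{L^{3,1}}\le\|\Gamma_0\|_{L^{3,1}}+C_T\int_0^t\big(1+\|\Gamma(\tau)\|_{L^{3,1}}\big)d\tau .
$$
Gronwall's lemma bounds $\Gamma$, hence $\zeta$, in $L^{3,1}$. The bound for $\sigma$ follows from Lemma \ref{lemsig}.
\end{proof}

\begin{Rema}
For $\alpha=2$ the operators $\nabla^2P$ and $\nabla^2Q$ are bounded on $L^{3,1}$, and Proposition \ref{propL2} is not needed. In that case \eqref{C31} directly gives $\|\zeta(t)\|_{L^{3,1}}\le C_0e^{C_0t}$, where $C_0$ depends only on $\|\zeta_0\|_{L^{3,1}}$ and $\|\rho_0\|_{L^2\cap L^\infty}$. The bound obtained in \cite{HR} is doubly exponential.
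\end{Rema}

\subsubsection{Estimate of $\|\omega(t)\|_{L^\infty}$}

\begin{prop}\label{propvort}
We have $\|\omega\|_{L^\infty_T(L^2\cap L^\infty)}+\|\rho\|_{L^1_TB^{5/4}_{12,1}}+\|\nabla\rho\|_{L^1_TL^\infty}\le C_T$.
\end{prop}

\begin{proof}
Let $G=\omega_\theta-\partial_rP\rho$. Since $v\cdot\nabla e_r=v\cdot\nabla e_\theta=0$, it follows from \eqref{vort} and \eqref{PQ} that
$$
(\partial_t+v\cdot\nabla)G=\sigma\omega_\theta+e_r\cdot[\nabla P,v\cdot\nabla]\rho-\partial_rR\rho .
$$
Let $q\in\{2,12\}$. We have
$$
\|\nabla v\|_{L^q}\lesssim\|\omega\|_{L^q}\lesssim\|G\|_{L^q}+\|\rho\|_{L^q}.
$$
By \eqref{cald2}, \eqref{energy} and Proposition \ref{propL31}, the right-hand side of the equation for $G$ is bounded in $L^q$ by $C_T(1+\|G\|_{L^q})$. Gronwall's lemma gives
\begin{equation}\label{L12}
\|\nabla v\|_{L^\infty_T(L^2\cap L^{12})}\le C_T .
\end{equation}

Now let $\rho_j=\Delta_j\rho$ with $j\ge0$. The generalized Bernstein inequality of \cite{CMZ} states that, for $2\le q<\infty$,
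$$
\int|\rho_j|^{q-2}\rho_j\,\Lambda^\alpha\rho_j\,dx\ge c\,2^{j\alpha}\|\rho_j\|_{L^q}^q .
$$
With $q=12$, and since $\alpha\ge1$, it implies
\begin{equation}\label{rhoj}
\frac{d}{dt}\|\rho_j\|_{L^{12}}+c\,2^j\|\rho_j\|_{L^{12}}\le\big\|[\Delta_j,v\cdot\nabla]\rho\big\|_{L^{12}} .
\end{equation}
By Bernstein's inequality, $\|\rho_j(0)\|_{L^{12}}\lesssim2^{-3j/4}\|\rho_0\|_{H^2}$.

We use \eqref{rhoj} twice. By \eqref{comj} and \eqref{L12}, its right-hand side is at most $C_T$. Hence
$$
\|\rho_j\|_{L^\infty_TL^{12}}\le C_T2^{-3j/4},\qquad \|\rho_j\|_{L^\infty_TL^\infty}\le C_T2^{-j/2},
$$
that is, $\|\rho\|_{L^\infty_TC^{1/2}}\le C_T$. Going back to \eqref{comj}, we see that the right-hand side of \eqref{rhoj} is in fact at most $C_T2^{-j/2}$. Integration in time gives
$$
\|\rho_j\|_{L^1_TL^{12}}\le C_T2^{-3j/2}.
$$
Together with \eqref{energy} for the block $j=-1$, this bounds $\rho$ in $L^1_TB^{5/4}_{12,1}\hookrightarrow L^1_TW^{1,\infty}$.

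Finally, the first equation in \eqref{vort} yields
$$
\|\omega(t)\|_{L^\infty}\le\big(\|\omega_0\|_{L^\infty}+\|\nabla\rho\|_{L^1_TL^\infty}\big)\exp\|\sigma\|_{L^1_TL^\infty}\le C_T .\qedhere
$$
\end{proof}

\subsubsection{Lipschitz bound of the velocity}
A bound on $\|\omega\|_{L^\infty}$ does not by itself propagate the critical regularity. We use the frequency decomposition of \cite{Vi,HK}, adapted to axisymmetric flows in \cite{AHK,Su}. It takes a simple form here, because we work with a finite Lebesgue exponent.

\begin{prop}\label{proplip}
We have $\|\nabla v\|_{L^\infty_TL^\infty}\le C$, where $C$ depends only on $\alpha$ and on upper bounds for $T$ and $\|v_0\|_{B^{5/2}_{2,1}}+\|\rho_0\|_{H^2}$.
\end{prop}

\begin{proof}
Let $U(t)=\|\nabla v\|_{L^1_tL^\infty}$, and let $\mathcal W(t,\tau)$ be the propagator of the linear equation
$$
(\partial_t+v\cdot\nabla)w=\sigma w .
$$
It preserves azimuthal fields. We claim that, for $f$ azimuthal and $0\le\tau\le t\le T$,
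\begin{equation}\label{vishik}
\|\mathcal W(t,\tau)f\|_{B^0_{\infty,1}}\le C_T\big(1+U(t)\big)\|f\|_{B^{1/4}_{12,1}} .
\end{equation}

Let $w=\mathcal W(t,\tau)\Delta_jf$ and $a_j=2^{j/4}\|\Delta_jf\|_{L^{12}}$. By Proposition \ref{propL31} and Bernstein's inequality,
$$
\|w\|_{L^{12}}\le C_T2^{-j/4}a_j,\qquad\|w\|_{L^\infty}\le C_Ta_j .
$$
When we differentiate the equation, the term $w\otimes\nabla\sigma$ appears. By \eqref{pw} and \eqref{Eb},
$$
|w||\nabla\sigma|=\frac{|w|}{r}\;r|\nabla\sigma|\lesssim|\nabla w||\nabla v| .
$$
Hence $\|\nabla w\|_{L^\infty}\lesssim e^{CU(t)}2^ja_j$. Combining these three bounds, we get for every $i\ge-1$
$$
\|\Delta_iw\|_{L^\infty}\le C_T\,a_j\min\big(2^{(i-j)/4},\,1,\,2^{j-i}e^{CU(t)}\big).
$$
The sum over $i$ is at most $C_Ta_j(1+U(t))$. Summing then over $j$ proves \eqref{vishik}.

By \eqref{vort},
$$
\omega(t)=\mathcal W(t,0)\omega_0+\int_0^t\mathcal W(t,\tau)\curl\big(\rho(\tau)e_z\big)\,d\tau ,
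$$
and $\curl(\rho e_z)=-\partial_r\rho\,e_\theta$ is azimuthal. We have $\|\omega_0\|_{B^{1/4}_{12,1}}\lesssim\|v_0\|_{B^{5/2}_{2,1}}$. So \eqref{vishik} and Proposition \ref{propvort} give
$$
\|\nabla v(t)\|_{L^\infty}\lesssim\|v(t)\|_{L^2}+\|\omega(t)\|_{B^0_{\infty,1}}\le C_T\big(1+\|v_0\|_{B^{5/2}_{2,1}}\big)\big(1+U(t)\big).
$$
The result follows from Gronwall's lemma and \eqref{M0}.
\end{proof}

\subsubsection{Propagation of the regularity}
For $s\ge\frac52$ and $1\le\nu<\infty$, set
$$
N_{s,\nu}(t)=\|v\|_{\widetilde L^\infty_tB^s_{2,\nu}}+\|\rho\|_{\widetilde L^\infty_tB^{s-\alpha}_{2,\nu}}+\|\rho\|_{\widetilde L^1_tB^s_{2,\nu}},\qquad
V(t)=\|\nabla v(t)\|_{L^\infty}+\|\nabla\rho(t)\|_{L^\infty}.
$$
Note that $N_{s,\nu}(0)=\|v_0\|_{B^s_{2,\nu}}+\|\rho_0\|_{B^{s-\alpha}_{2,\nu}}$.

\begin{prop}\label{propreg}
For $t\in[0,T]$,
\begin{align}
N_{s,\nu}(t)&\le C(1+t)N_{s,\nu}(0)\exp\Big(C\int_0^tV(\tau)\,d\tau\Big),\label{reg1}\\
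N_{\frac52,1}(t)&\le C(1+t)N_{\frac52,1}(0)+C\int_0^tN_{\frac52,1}(\tau)^2\,d\tau .\label{reg2}
\end{align}
\end{prop}

\begin{proof}
The energy estimates for $v_j=\Delta_jv$ and $\rho_j=\Delta_j\rho$ read
\begin{align*}
\|v_j\|_{L^\infty_tL^2}&\le\|v_j(0)\|_{L^2}+\|\rho_j\|_{L^1_tL^2}+\big\|[\Delta_j,v\cdot\nabla]v\big\|_{L^1_tL^2},&&j\ge-1,\\
\|\rho_j\|_{L^\infty_tL^2}+2^{j\alpha}\|\rho_j\|_{L^1_tL^2}&\lesssim\|\rho_j(0)\|_{L^2}+\big\|[\Delta_j,v\cdot\nabla]\rho\big\|_{L^1_tL^2},&&j\ge0 .
\end{align*}
The block $\rho_{-1}$ is controlled by \eqref{energy}. We multiply the first line by $2^{js}$ and the second by $2^{j(s-\alpha)}$, take $\ell^\nu$ norms and use Minkowski's inequality. The first case of \eqref{bcd} gives
$$
N_{s,\nu}(t)\lesssim(1+t)N_{s,\nu}(0)+\int_0^tV(\tau)N_{s,\nu}(\tau)\,d\tau ,
$$
and \eqref{reg1} follows. For \eqref{reg2}, we estimate the commutator with $\rho$ by the second case of \eqref{bcd}, with $s'=\frac52-\alpha$, and we use $\|\nabla v\|_{L^\infty}\lesssim\|v\|_{B^{5/2}_{2,1}}$ for the other one.
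\end{proof}

\section{Proof of the main results}\label{s5}

\subsection{Smooth solutions}
For data in $H^\infty$, the classical energy method \cite[Ch.~3]{MB} applies to \eqref{B}, the diffusion having a favourable sign. It provides a unique maximal solution in $C([0,T^*);H^\infty)$, and $\int_0^{T^*}V\,dt=\infty$ if $T^*<\infty$. The system is invariant under rotations about the vertical axis and under reflections in planes containing it. By uniqueness, axisymmetry and the absence of swirl are preserved. Propositions \ref{propvort} and \ref{proplip} then show that $T^*=\infty$.

In both theorems we may therefore consider the global smooth solution $(v^n,\rho^n)$ with data $(S_nv_0,S_n\rho_0)$.

\subsection{Stability and uniqueness}
Let $\mathcal X_T$ be the class of pairs such that
$$
(v,\rho)\in C([0,T];L^2),\qquad\omega\in L^\infty_T(L^2\cap L^\infty),\qquad\nabla\rho\in L^1_TL^\infty .
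$$
It contains the solutions described in both theorems. In this class $v\in L^\infty_TL^\infty$, and $\|\nabla v\|_{L^q}\le Cq\|\omega\|_{L^2\cap L^\infty}$ for $2\le q<\infty$, with $C$ independent of $q$. Both advection terms belong to $L^1_TL^2$, which justifies the energy estimate below.

We follow Yudovich \cite{Yu}. Consider two solutions $(v,\rho)$ and $(\bar v,\bar\rho)$ whose norms in $\mathcal X_T$ are at most $K$. Let $(\delta v,\delta\rho)$ be their difference, and set $y=\|\delta v\|_{L^2}^2+\|\delta\rho\|_{L^2}^2$. For $2\le q<\infty$,
\begin{align*}
y'&\le C\big(1+\|\nabla\rho\|_{L^\infty}\big)y+2\|\nabla v\|_{L^q}\|\delta v\|_{L^\infty}^{2/q}\|\delta v\|_{L^2}^{2-2/q}\\
&\le C\big(1+\|\nabla\rho\|_{L^\infty}\big)y+C_K\,q\,y^{1-1/q}.
\end{align*}
When $0<y\le e^{-2}$ we choose $q=\log(1/y)$, and we obtain
$$
y'\le C_K\big(1+\|\nabla\rho\|_{L^\infty}\big)\,y\log(1/y).
$$
By Osgood's lemma, there is $\delta=\delta(K,T)>0$ such that
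\begin{equation}\label{stab}
\sup_{[0,T]}y\le y(0)^\delta
\end{equation}
as soon as $y(0)^\delta\le e^{-2}$. This proves uniqueness in both theorems.

It also shows that, if $(v^n,\rho^n)$ is bounded in $\mathcal X_T$, then it is a Cauchy sequence in $C([0,T];L^2)$. The quadratic terms converge in $L^1$, so the limit solves \eqref{B}, and it inherits the uniform bounds by lower semicontinuity.

\subsection{Existence in Theorem \ref{thm1}}
The data belong to $B^{5/2}_{2,1}\times B^{5/2-\alpha}_{2,1}$, and the regularized data are bounded in this space. By \eqref{reg2}, there exist $T_0\in(0,1]$ and $K_0$, independent of $n$, such that
$$
\|v^n\|_{L^\infty_{T_0}B^{5/2}_{2,1}}+\|\rho^n\|_{L^1_{T_0}B^{5/2}_{2,1}}\le K_0 .
$$
We can thus pick $t_n\in[0,T_0]$ such that
$$
\|v^n(t_n)\|_{B^{5/2}_{2,1}}+\|\rho^n(t_n)\|_{H^2}\lesssim K_0/T_0 .
$$
We now apply Propositions \ref{propvort} and \ref{proplip} with initial time $t_n$, taking \eqref{M0} into account. Combined with the bound on $[0,T_0]$, they give, for every $T>0$,
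$$
\sup_n\int_0^T\big(\|\nabla v^n\|_{L^\infty}+\|\nabla\rho^n\|_{L^\infty}\big)dt<\infty .
$$
By \eqref{reg1}, the quantity $N_{s,\nu}(T)$ associated with $(v^n,\rho^n)$ is bounded uniformly in $n$. In particular the sequence is bounded in $\mathcal X_T$.

It therefore converges to a solution with
$$
v\in\widetilde L^\infty_TB^s_{2,\nu},\qquad
\rho\in\widetilde L^\infty_TB^{s-\alpha}_{2,\nu}\cap\widetilde L^1_TB^s_{2,\nu}\subset L^1_TW^{1,\infty}.
$$
Each dyadic block of $(v,\rho)$ is continuous in time with values in $L^2$. Since $\nu<\infty$, the Littlewood--Paley series converges uniformly on $[0,T]$ in $B^s_{2,\nu}\times B^{s-\alpha}_{2,\nu}$. This gives the continuity in time and completes the proof.\qed

\subsection{Existence in Theorem \ref{thm2}}
We check that $M_0$ is bounded for the regularized data. Only the norm of $\zeta^n_{|t=0}$ requires an argument. By \eqref{boch},
$$
\zeta^n_{|t=0}=\chi(2^{-n}D_5)\zeta_0 .
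$$
This function is dominated by a constant times the maximal function of $\zeta_0$ in $\RR^5$. The weighted maximal inequality shows that it is bounded in $L^2\cap L^{3,1}$.

By \eqref{energy} and Propositions \ref{propL2}, \ref{propL31} and \ref{propvort}, the sequence $(v^n,\rho^n)$ is bounded in $\mathcal X_T$, and $\zeta^n$ is bounded in $L^\infty_T(L^2\cap L^{3,1})$, for every $T>0$. The conclusion follows from \eqref{stab}.\qed

\appendix

\section{Proof of Lemma \ref{cald}}\label{app}

If $\alpha>1$, then $\||y|\nabla^2k_j\|_{L^1}\lesssim2^{j(1-\alpha)}$ by \eqref{kj}, and Minkowski's inequality suffices. Let $\alpha=1$. We use the method of rotations and two classical theorems on the real line.

\begin{enumerate}
\item[(a)] (Calder\'on \cite{Cal}.) If $b'=a\in L^\infty(\RR)$, the operator with kernel ${\rm p.v.}\,(b(u)-b(u'))(u-u')^{-2}$ is bounded on $L^2(\RR)$, with norm at most $C\|a\|_{L^\infty}$.
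\item[(b)] (Journ\'e \cite[Ch.~4]{Jo}.) Let $S$ be an operator whose kernel satisfies $|\kappa(u,w)|\le C|u-w|^{-1}$ and $|\nabla\kappa(u,w)|\le C|u-w|^{-2}$. Assume that $\int_I|Sa|\le C|I|$ for every interval $I$ and every $a$ with $|a|\le\mathbf 1_I$. Then $S$ is bounded on $L^q(\RR)$ for $1<q<\infty$, with a norm depending only on $C$ and $q$.
\end{enumerate}

The function $y_p\partial_i\partial_lk(y)$ is odd, and it is homogeneous of degree $-3$ near the origin. For $e\in\mathbb S^2$ and $\tau\neq0$, its value at $y=\tau e$ is therefore $\tau^{-3}\varphi_e(\tau)$. Here $\varphi_e$ is even, supported in $[-1,1]$, constant near $0$, and bounded in $C^2$ uniformly in $e$. By scaling, the kernel $\sum_{j=n}^Ny_p\partial_i\partial_lk_j$ equals $\tau^{-3}\psi(\tau)$ at $y=\tau e$, where
$$
\psi(\tau)=\varphi_e(2^n\tau)-\varphi_e(2^{N+1}\tau).
$$
The function $\psi$ vanishes near $0$, and $\|\widehat\psi\|_{L^1}+|\psi|+|\tau\psi'|\le C$ uniformly in $e$, $n$ and $N$. In polar coordinates,
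$$
\TT^{ilp}_{n,N}(a,g)(x)=\frac12\int_{\mathbb S^2}\int_\RR\frac{\psi(\tau)}{\tau}\Big(\int_0^1a(x-t\tau e)\,dt\Big)g(x-\tau e)\,d\tau\,de .
$$
On each line parallel to $e$, the inner integral is the one-dimensional operator
$$
S(a,g)(u)=\int_\RR\frac{b(u)-b(u')}{(u-u')^2}\,\psi(u-u')\,g(u')\,du',\qquad b'=a .
$$
By Fubini's theorem and Minkowski's inequality, it suffices to prove that
$$
\|S(a,g)\|_{L^q(\RR)}\lesssim\|a\|_{L^q(\RR)}\qquad\hbox{when }|g|\le1 .
$$

Writing $\psi(u-u')=\frac1{2\pi}\int\widehat\psi(\xi)e^{iu\xi}e^{-iu'\xi}d\xi$, we first deduce from (a) that, for arbitrary $a$ and $f$,
\begin{equation}\label{S2}
\|S(a,f)\|_{L^2}\lesssim\|a\|_{L^\infty}\|f\|_{L^2}.
\end{equation}
Now fix $g$ with $|g|\le1$. The operator $a\mapsto S(a,g)$ has the kernel
$$
\kappa(u,w)=\int_{-\infty}^w\frac{\psi(u-u')}{(u-u')^2}g(u')\,du'\quad(w<u),\qquad
\kappa(u,w)=-\int_w^\infty\frac{\psi(u-u')}{(u-u')^2}g(u')\,du'\quad(w>u),
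$$
which satisfies the bounds required in (b).

Let $|a|\le\mathbf 1_I$, and split $g=g_1+g_2$ with $g_1=g\mathbf 1_{3I}$. By \eqref{S2} and the Cauchy--Schwarz inequality, $\int_I|S(a,g_1)|\lesssim|I|$. Since $|b(u)-b(u')|\le|I|$, we have for $u\in I$
$$
|S(a,g_2)(u)|\lesssim|I|\int_{|u-u'|\ge|I|}\frac{du'}{(u-u')^2}\lesssim1 .
$$
Thus (b) applies, and the lemma follows.\qed

\end{document}
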